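\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Isospectral trapping of near-zero energy states of unknown energy: explicit potentials, error bounds and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct strictly isospectral potentials that confine weakly bound states to a box whose size does not depend on the binding energy. Neither the energies nor the wave functions of the states are used, and any number of coupled channels is allowed. For all binding momenta in a window $[a,b]$, a supersymmetric transformation of order $4N$ reduces both the probability outside the box and the relative error of the box energy to at most a constant times $\exp[-\pi^2N/\ln(4b/a)]$. We prove that no supersymmetric chain of the same order, with factorization energies fixed in advance, can beat the construction by more than an absolute constant factor. We also show that the one-parameter family proposed earlier for the excited $^4$He trimer moves that state outward.
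\end{abstract}
\maketitle

\section{Introduction}

Three bosons with a resonant pair interaction have a series of large and very weakly bound states, as Efimov predicted~\cite{efimov}. The first evidence came from ultracold caesium~\cite{kraemer}. The excited state of the $^4$He trimer was imaged in 2015~\cite{kunitski}, and its energy is known from benchmark calculations~\cite{bench}. Such states are hard to compute because of their size. If the binding momentum is $\kappa$, a wall at radius $R$ causes a relative energy error of order $e^{-2\kappa R}$~\cite{box}, so the box must grow without limit as the state approaches threshold.

Haldar, Chakrabarti and Das~\cite{HCD} proposed to remove this difficulty by changing the potential while keeping its spectrum. They used the one-parameter supersymmetric family built on the ground state~\cite{CKS}, which develops a deep and narrow well. They argued that the excited trimer becomes localized in this well, and obtained a binding energy of $2.270$~mK. The same family has been applied to resonances of halo nuclei~\cite{halo}. We shall see, however, that the state captured by the narrow well is the ground state. The established way to pull in a chosen state is to increase its own norming constant~\cite{AM,ZC,AW}, and this takes its energy and wave function as input.

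Here we show that a state can be trapped without being known, and we determine the cost. We choose $N$ trial momenta $s_j$ and build an isospectral potential from the decaying solutions at the energies $-s_j^2$. The effect on a state of binding momentum $\kappa$ is governed by $B(\kappa)^2$, where
\begin{equation}
B(w)=\prod_{j=1}^N\frac{s_j-w}{s_j+w}. \label{B}
\end{equation}
The probability outside a fixed box is at most $6B(\kappa)^2$. Once $|B(\kappa)|\le1/18$, the relative error of the box energy is at most $36B(\kappa)^2$. A matching lower bound holds for all supersymmetric chains. The order needed for accuracy $\epsilon$ throughout $a\le\kappa\le b$ therefore grows like $\ln(4b/a)\ln(1/\epsilon)$. To our knowledge, no such guarantee or lower bound was available for isospectral potentials.

Several ingredients are classical. Rational changes of the spectral measure go back to Bargmann~\cite{bargmann,CS}, and their supersymmetric form is reviewed in Ref.~\cite{baye}. Our transformation is a continuous analogue of a QR step~\cite{DLT}. Zolotarev's optimal points have long been used to truncate exterior domains~\cite{grids}, and estimates close to our Lemma~1 are known for Markov functions~\cite{BBL}. The new results are Theorems~2--4.

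Section~II specifies the equations and constructs the potentials. Section~III proves the trapping and energy bounds, their optimality, and a bound on the size of the potential. Section~IV contains our conclusions. The work is entirely analytical.

\section{Theoretical procedure}

\subsection{Coupled hyperradial equations}

We put $\hbar^2/m=1$ and measure energies from the lowest threshold, which for helium is the dimer energy. Expanding the three-body wave function in $n$ orthonormal hyperspherical harmonics gives
\begin{equation}
H=-\frac{d^2}{dr^2}+V(r),
\end{equation}
where the real symmetric $n\times n$ matrix $V$ includes the centrifugal terms. The adiabatic equation of Ref.~\cite{HCD} has this form with $n=1$. As is usual in numerical work, we place a hard wall deep inside the repulsive core, and we measure $r$ from it. Thus $H$ acts on $(0,\infty)$ with a Dirichlet condition at $0$.

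The levels are $E_m=-\kappa_m^2$, with $E_0\le E_1\le\dots<0$. The real orthonormal eigenfunctions are $\psi_m$, and
\begin{equation}
T_m(r)=\int_r^\infty|\psi_m|^2\,dt
\end{equation}
is the probability beyond $r$. A hat marks the corresponding quantity for a transformed potential.

We use two matrix solutions at energy $z$. The regular solution has $\varphi(z,0)=0$ and $\varphi'(z,0)=1$. For $z$ outside the spectrum $\sigma(H)$, the square integrable solution is normalized by $f(z,0)=1$. The kernel of $(H-z)^{-1}$ at $(t,r)$ is $\varphi(z,t)f(z,r)^T$ for $t\le r$. When $n=1$, $\rho$ denotes the spectral measure associated with $\varphi$.

\subsection{Class of potentials}

We assume that $V$ is continuous on $[0,\infty)$ and bounded below. Then $H$ is essentially self-adjoint on the set $\mathcal D$ of compactly supported $C^2$ functions that vanish at $0$. Let $H_L$ be the operator on $(L,\infty)$ with a Dirichlet condition at $L$. Our only further assumption is that, for some $L$,
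\begin{equation}
H_L\ge0. \label{ext}
\end{equation}
In words, the region beyond $L$ does not bind by itself.

This is a condition on the tail of $V$ alone, so $L$ need not grow when a level approaches threshold. By Hardy's inequality, $V\ge-1/(4r^2)$ for $r>L$ is sufficient. Some $L$ exists whenever the spectrum below threshold consists of finitely many levels, since otherwise there would be infinitely many trial functions of negative energy with disjoint supports. The same argument applies to the untruncated three-body operator. By the variational principle, its value of $L$ then serves for every $n$.

\subsection{Isospectral formalism}

We first examine the family used in Ref.~\cite{HCD}, where $n=1$ and
\begin{equation}
\hat V=V-2\frac{d^2}{dr^2}\ln(\lambda+I_0),\qquad I_0(r)=\int_0^r\psi_0^2\,dt,\qquad\lambda>0. \label{old}
\end{equation}
Put $I_1(r)=\int_0^r\psi_0\psi_1\,dt$. The excited state becomes $\hat\psi_1=\psi_1-\psi_0I_1/(\lambda+I_0)$. Differentiation gives the standard identity~\cite{GT} $\hat\psi_1^2=\psi_1^2-[I_1^2/(\lambda+I_0)]'$. Since $I_1(0)=I_1(\infty)=0$, the state is normalized and
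\begin{equation}
\hat T_1(r)=T_1(r)+\frac{I_1(r)^2}{\lambda+I_0(r)}\ \ge\ T_1(r). \label{outward}
\end{equation}
The excited state therefore moves outward, for every $r$ and every $\lambda>0$. The ground state has probability $(\lambda+1)I_0/(\lambda+I_0)$ inside $r$, which tends to $1$ as $\lambda\to0$. Equation~(\ref{outward}) does not affect the isospectrality used in Ref.~\cite{HCD}, but it rules out the proposed localization.

We replace $\lambda+I_0$ by a matrix. Choose distinct $s_1,\dots,s_N>0$ such that the trial energies $\mu_j=-s_j^2$ are not levels of $H$. Choose also $\Lambda>|E_0|$, different from every $s_j^2$. Define
\begin{gather}
S(x)=\prod_{j=1}^N\frac{x+\Lambda}{x+s_j^2},\\
\mathcal W(z,\mu;r)=\frac{\varphi(z,r)^Tf'(\mu,r)-\varphi'(z,r)^Tf(\mu,r)}{z-\mu}
=\frac1{\mu-z}+\int_0^r\varphi(z,t)^Tf(\mu,t)\,dt .
\end{gather}
Let $\Phi(r)$ be the row of $2N$ blocks $\partial_z^i\varphi(z,r)$ at $z=-\Lambda$, with $0\le i<2N$. Let $F(r)$ be the row of $2N$ blocks $\partial_\mu^lf(\mu,r)$ at $\mu=\mu_j$, with $l=0,1$. Let $\mathsf W(r)$ be the square matrix of the corresponding blocks $\partial_z^i\partial_\mu^l\mathcal W$, so that $\mathsf W'=\Phi^TF$. The new potential is
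\begin{equation}
\hat V(r)=V(r)+2\frac{d}{dr}K(r,r),\qquad K(r,t)=-F(r)\mathsf W(r)^{-1}\Phi(t)^T . \label{new}
\end{equation}
For one channel this reads $\hat V=V-2(\ln|\det\mathsf W|)''$.

\begin{theorem}
The matrix $\mathsf W(r)$ is invertible for all $r\ge0$, and $\hat V$ is real, symmetric and continuous. There is a unitary operator $U$ with $\hat H=U^{-1}HU$ and
\begin{equation}
U\,L^2(0,R)=S(H)\,L^2(0,R)\qquad\text{for every }R>0. \label{nest}
\end{equation}
For $n=1$ the new spectral measure is $d\hat\rho=S^2d\rho$.
\end{theorem}

\pf The operator $A=S(H)^2$ is bounded and strictly positive, and so is its compression $A_r$ to $L^2(0,r)$. Partial fractions give
\[
A=1+\Omega,\qquad \Omega=\sum_jD_j(H-\mu)^{-1},\qquad D_j=(\alpha_j+\alpha_j'\partial_\mu)\big|_{\mu=\mu_j},
\]
with real constants $\alpha_j,\alpha_j'$. For $t\le r$ the kernel is $\Omega(t,r)=\sum_jD_j[\varphi(\mu,t)f(\mu,r)^T]=\Gamma(t)F(r)^T$, where Leibniz's rule defines the row $\Gamma$.

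Let $y$ be $\varphi(z,\cdot)$ cut off at $r$. On $(0,r)$,
\[
(H-\mu)^{-1}y=\frac{\varphi(z,\cdot)}{z-\mu}+\varphi(\mu,\cdot)\,\mathcal W(z,\mu;r)^T ,
\]
because both sides solve the same equation and have the same value and slope at $0$. Hence $A_r\varphi(z,\cdot)=S(z)^2\varphi(z,\cdot)+\sum_jD_j[\varphi(\mu,\cdot)\mathcal W^T]$. Since $S^2$ has a zero of order $2N$ at $-\Lambda$, differentiating in $z$ gives
\[
A_r\Phi=\Gamma\,\mathsf W(r)^T .
\]
The columns of $\Phi$ form Jordan chains and are linearly independent on $(0,r)$. Thus $\mathsf W(r)$ is invertible for $r>0$. At $r=0$ it is a nonsingular confluent Cauchy matrix. We also obtain the Gel'fand--Levitan equation
\begin{equation}
A_rK(r,\cdot)^T=-\Omega(\cdot,r). \label{GL}
\end{equation}
It shows that $K(r,r)=-\Omega(r,r)+\langle\Omega(\cdot,r),A_r^{-1}\Omega(\cdot,r)\rangle$ is symmetric. By Eq.~(\ref{new}), $K$ is $C^2$ and $K(r,0)=0$.

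For compactly supported $g$, put
\[
(Jg)(t)=g(t)+\int_t^\infty K(r,t)^Tg(r)\,dr .
\]
This Volterra operator maps each of $L^2(0,R)$, the Sobolev space $H^1_0(0,R)$ and $\mathcal D$ bijectively onto itself. On $L^2(0,R)$, Eq.~(\ref{GL}) says that $J^*A_R-1$ has an upper triangular kernel. The same then holds for $J^*A_RJ-1$, which is self-adjoint and must vanish. So $U=S(H)J$ is isometric. Its range is dense because $S(H)$ is invertible. It therefore extends to a unitary operator, and Eq.~(\ref{nest}) holds.

The intertwining follows by the dressing argument of Ref.~\cite{ZS}. For $g\in\mathcal D$, two integrations by parts give $HJg-J\hat Hg=Yg$, where $Y$ has an upper triangular, locally bounded kernel. The multiplicative term cancels by Eq.~(\ref{new}). Both $J^{-1}HJ=U^{-1}HU$ and $\hat H$ are symmetric on $\mathcal D$. Their difference $J^{-1}Y$ is triangular, so it vanishes. Since $U\mathcal D=S(H)\mathcal D$ is a core for $H$, the closure of $\hat H$ is $U^{-1}HU$.

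Finally, let $n=1$. The intertwining shows that $\hat\varphi=\varphi+\int_0^rK(r,t)\varphi\,dt$ is the new regular solution. Thus $\int\hat\varphi g=\int\varphi Jg$, and $U=S(H)J$ gives $d\hat\rho=S^2d\rho$. \epf

The eigenfunctions are $\hat\psi_m=S(E_m)[\psi_m+\int_0^rK(r,t)\psi_m\,dt]$, so $\psi_m$ is recovered from $\hat\psi_m$ by solving a Volterra equation. The integral is a sum of Wronskians divided by powers of $E_m+\Lambda$, the highest being $2N$. Up to normalization the map is thus a differential operator of order $4N$. It is the confluent supersymmetric transformation whose $4N$ seeds are the blocks of $\Phi$ and $F$.

\section{Results and discussions}

Let $\hat E_0\le\hat E_1\le\dots$ be the eigenvalues of $-d^2/dr^2+\hat V$ in the box $(0,R)$, with Dirichlet conditions at both ends. Our main result is the following.

\begin{theorem}
Assume Eq.~(\ref{ext}), and let
\begin{equation}
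\Lambda\ge6N|E_0|,\qquad R\ge L+N\sqrt{24/\Lambda}. \label{par}
\end{equation}
Then every bound state satisfies, with $\beta_m=|B(\kappa_m)|$,
\begin{equation}
\hat T_m(R)\le6\beta_m^2\,T_m(L). \label{trap}
\end{equation}
If $\beta_m\le1/18$, then also
\begin{equation}
E_m\le\hat E_m\le(1-36\beta_m^2)\,E_m . \label{energy}
\end{equation}
\end{theorem}

The constants do not depend on the potential, the number of channels or the binding energy. Any $R>L$ is allowed if $\Lambda$ is large enough, and a lower bound on $V$ suffices to choose $\Lambda$.

The proof needs two lemmas. Call a function $h\in L^2$ \emph{admissible} if on $(L,\infty)$ it is a sum of square integrable solutions at the energies $\mu_1,\dots,\mu_N$. The first lemma approximates the tail of a bound state by such a sum. The second puts admissible functions into the box.

\begin{lemma}
Let $E=-\kappa^2<0$ differ from all $\mu_j$, and put $\beta=|B(\kappa)|$ and $\eta=4\beta/(1-\beta)^2$. There are rational functions $e_1,e_2$ with
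\begin{equation}
|e_1(x)|\le2\beta,\qquad \sqrt{x-E}\;|e_2(x)|\le\kappa\eta\qquad(x\ge0) \label{ebounds}
\end{equation}
and the following property. If $u$ is a square integrable solution at energy $E$ on $(L,\infty)$, then $u-e_i(H_L)u$ is a sum of square integrable solutions at the energies $\mu_j$.
\end{lemma}

\pf Write $x=-w^2$ and $B_1(w)=[B(w)-B(\kappa)]/(\kappa-w)$. Set
\[
e_1=\frac{B(w)+B(-w)}{B(\kappa)+B(-\kappa)},\qquad
e_2=\frac{B_1(w)+B_1(-w)}{B_1(\kappa)+B_1(-\kappa)} .
\]
We have $B(-w)=1/B(w)$, and $|B|=1$ for $x\ge0$. This gives the bound on $e_1$.

For $x\ge0$ the numerator of $e_2$ has modulus at most $2(1+\beta)/\sqrt{x+\kappa^2}$. In the denominator, $|B_1(-\kappa)|=(1-\beta^2)/(2\kappa\beta)$. The Schwarz--Pick inequality in the right half-plane gives $|B_1(\kappa)|=|B'(\kappa)|\le(1-\beta^2)/(2\kappa)$. The denominator therefore has modulus at least $(1-\beta^2)(1-\beta)/(2\kappa\beta)$, and the bound on $e_2$ follows.

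Each $e_i$ is even in $w$, hence rational in $x$. It is bounded at infinity, has at most simple poles at the $\mu_j$ and no others, and equals $1$ at $E$. So $1-e_i(x)=\sum_jc_j(x-E)/(x-\mu_j)$ for some constants $c_j$. Finally, $u+(\mu_j-E)(H_L-\mu_j)^{-1}u$ solves the equation at energy $\mu_j$. \epf

\begin{lemma}
Assume Eq.~(\ref{par}). Put $\delta=\sqrt{6/\Lambda}$ and
\[
\chi(x)=\big[(1+x/\Lambda)\,\xi(x)\big]^N,\qquad \xi(x)=\frac{\sin^2(\delta\sqrt x)}{\delta^2x}.
\]
Then $0\le\chi\le1$ on $[0,\infty)$. On $[E_0,0]$ the function $\chi$ decreases, with $1\le\chi\le e^{1/6}$. If $h$ is admissible, then $\chi(H)h=S(H)g$ with $g$ supported in $[0,R]$.
\end{lemma}

\pf For $x\ge0$ put $y=\delta\sqrt x$. The bracket is $(1+y^2/6)\sin^2y/y^2$. It is at most $1$ when $y^2\ge6/5$, and also for smaller $y$, where $\sin y/y\le e^{-y^2/6}$.

For $E_0\le x\le0$ put $y=\delta\sqrt{-x}\le N^{-1/2}$. The bracket is $(1-y^2/6)\sinh^2y/y^2\le e^{y^2/6}$. It increases with $y$, because
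\[
\coth y-\frac1y\ge\frac y3-\frac{y^3}{45}\ge\frac y5\ge\frac{y}{6-y^2}\qquad(0<y\le1).
\]

Now put $X=S(H)^{-1}\chi(H)=\prod_j\Lambda^{-1}(H-\mu_j)\xi(H)$ and $g=Xh$. By the finite propagation speed of the wave equation, $\sin(\delta\sqrt H)/\sqrt H$ enlarges supports by at most $\delta$. Each factor of $X$ is therefore a bounded operator that enlarges supports by at most $2\delta$. Let $v$ be smooth with compact support in $(R,\infty)$. Since $R\ge L+2N\delta$, for every $j$ we can write $Xv=(H-\mu_j)v_j$, where $v_j$ lies in the domain of $H$ and has compact support in $(L,\infty)$. Thus $Xv$ is orthogonal to every solution on $(L,\infty)$ at each energy $\mu_j$. It follows that $\langle v,g\rangle=\langle Xv,h\rangle=0$. \epf

\noindent{\it Proof of Theorem 2.} Write $E=E_m=-\kappa^2$ and $\beta=\beta_m$. Functions on $(L,\infty)$ are extended by zero.

Let $u$ be the restriction of $\psi_m$ to $(L,\infty)$. By Lemma~1 and Eq.~(\ref{ext}), the function $h=\psi_m-e_1(H_L)u$ is admissible and $\|\psi_m-h\|^2\le4\beta^2T_m(L)$. By Theorem~1, $\hat T_m(R)$ is the squared distance from $\psi_m$ to $S(H)L^2(0,R)$. Lemma~2 then gives
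\[
\hat T_m(R)\le\Big\|\psi_m-\frac{\chi(H)h}{\chi(E)}\Big\|^2=\frac{\|\chi(H)(\psi_m-h)\|^2}{\chi(E)^2}\le4e^{1/3}\beta^2T_m(L).
\]
This proves Eq.~(\ref{trap}).

The inequality $E_m\le\hat E_m$ follows from isospectrality and the min--max principle. For the upper bound we construct $m+1$ independent trial functions. Let $q_E$ be the quadratic form of $H-E$, and put $E'=(1-36\beta^2)E<0$.

Take $y$ in the span of $\psi_0,\dots,\psi_m$, so that $q_E[y]\le0$. Now let $u$ be the square integrable solution at energy $E$ on $(L,\infty)$ with $u(L)=y(L)$. It exists and is unique because $E\notin\sigma(H_L)$. Let $\tilde y$ equal $y$ on $(0,L)$ and $u$ beyond. Integration by parts shows that $\tilde y$ is $q_E$-orthogonal to the form domain of $H_L$. Hence $q_E[\tilde y]=q_E[y]-q_E[y-\tilde y]\le0$.

The function $h=\tilde y-e_2(H_L)u$ is admissible and lies in the form domain of $H$. The same orthogonality and Eq.~(\ref{ebounds}) give
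\[
q_E[h]=q_E[\tilde y]+\big\|(H_L-E)^{1/2}e_2(H_L)u\big\|^2\le\kappa^2\eta^2\|u\|^2 .
\]
Equation~(\ref{ebounds}) also implies $|e_2|\le\eta$, so $\|h\|\ge(1-\eta)\|u\|$. For $\beta\le1/18$ we have $\eta/(1-\eta)=4\beta/(1-6\beta+\beta^2)\le6\beta$. Therefore $q_{E'}[h]\le0$.

By Lemma~2, $(x-E')[\chi(x)^2-\chi(E')^2]\le0$ on $\sigma(H)$. The spectral theorem gives
\[
q_{E'}[\chi(H)h]\le\chi(E')^2\,q_{E'}[h]\le0 .
\]

The linear map $y\mapsto\chi(H)h$ is injective. If $\chi(H)h=0$, then $h$ has no component of negative energy, and $q_{E'}[h]\le0$ forces $h=0$. Then $y$ vanishes on $(0,L)$, and Eq.~(\ref{ext}) together with $q_E[y]\le0$ forces $y=0$.

Finally, $g=S(H)^{-1}\chi(H)h$ lies in the form domain of $H$ and is supported in $[0,R]$. So $U^{-1}\chi(H)h=J^{-1}g$ belongs to $H^1_0(0,R)$. On this space the form of $\hat H-E'$ equals $q_{E'}[U\,\cdot\,]$, by continuity from smooth functions. It is thus nonpositive on a subspace of dimension $m+1$, and $\hat E_m\le E'$. \epf

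We next choose the trial momenta. Suppose we know only that $a\le\kappa\le b$. Zolotarev's number $Z_N$ is the infimum of $\max_{[a,b]}|\mathcal R|/\min_{[-b,-a]}|\mathcal R|$ over rational functions $\mathcal R$ of degree at most $N$. It is attained by $B$ with
\begin{equation}
s_j=b\,\mathrm{dn}\Big(\frac{2j-1}{2N}\,\mathbf K(k),\,k\Big),\qquad k=\sqrt{1-a^2/b^2}, \label{zol}
\end{equation}
where $\mathbf K$ is the complete elliptic integral of modulus $k$~\cite{wachspress}. For these points $\max_{[a,b]}B^2=Z_N$. It is known that (Ref.~\cite{BT}, Sec.~3; the lower bound is due to Gonchar)
\begin{equation}
\theta^N\le Z_N<4\theta^N,\qquad \theta=\exp\Big[-\frac{2\pi\mathbf K(a/b)}{\mathbf K(k)}\Big]\le\exp\Big[-\frac{\pi^2}{\ln(4b/a)}\Big]. \label{theta}
\end{equation}
If a trial energy happens to be a level, the strict inequality lets us displace it slightly. Theorem~2 now gives, for all levels in the window at once,
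\begin{equation}
\hat T_m(R)\le24\,\theta^N,\qquad 0\le\frac{\hat E_m-E_m}{|E_m|}\le144\,\theta^N , \label{rate}
\end{equation}
the second bound holding when $\theta^N\le1/1296$. For example, $N=12$ guarantees a relative error below $10^{-6}$ over four decades of binding energy, and $N=21$ does so over eight. The hypothesis can be checked afterwards: if $b\ge\kappa_0$ and $\hat E_m\le-a^2$, then $\kappa_m$ lies in the window.

One can also dispense with a lower limit on the binding energy. Take $b\ge\kappa_0$, $N\ge3$ and $a=4b\,e^{-\pi\sqrt{N/2}}$. A level outside the window has $|E_m|<a^2$, so every level obeys
\begin{equation}
0\le\min(\hat E_m,0)-E_m\le144\,b^2e^{-\pi\sqrt{2N}} .
\end{equation}

We now show that the rate in Eq.~(\ref{rate}) cannot be improved, even for one channel. Consider supersymmetric steps that send regular solutions to regular solutions, called conservative in Ref.~\cite{baye}. A step at factorization energy $\varepsilon$ either raises the centrifugal index at the origin by one and multiplies $\rho$ by $x-\varepsilon$, or lowers the index and divides $\rho$ by $x-\varepsilon$. It may also add or remove a level at $\varepsilon$. A chain of order $2D$ between regular potentials therefore multiplies $\rho$, away from its factorization energies, by
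\begin{equation}
Q(x)=\prod_{j=1}^D\frac{x+t_j^2}{x+p_j^2},\qquad \mathrm{Re}\,t_j\ge0,\quad \mathrm{Re}\,p_j\ge0 . \label{Q}
\end{equation}
Complex and repeated factorization energies are allowed. We use only this property of a chain.

\begin{theorem}
Let $n=1$, let $V=0$ for $r\ge L$, and let $E=-\kappa^2$ be a level with tail probability $T$. Let $\tilde V$ be a real continuous potential on $[0,\infty)$ whose spectral measure equals $Q\,d\rho$ on $[0,\infty)\cup\{E\}$, where $0<Q(E)<\infty$. Then for $R\ge L$ its eigenfunction at $E$ satisfies
\begin{equation}
\tilde T(R)\ge\frac{\gamma^2}{3}\,T(R)\prod_{j=1}^D\Big|\frac{p_j-\kappa}{p_j+\kappa}\Big|,\qquad
\gamma=\prod_{\kappa_i\ne\kappa}\Big|\frac{\kappa_i-\kappa}{\kappa_i+\kappa}\Big| , \label{lower}
\end{equation}
where the $\kappa_i$ belong to the levels of $V$.
\end{theorem}

\pf We use a Szeg\H{o}-type extremal argument. Let $\mathcal F(w)$ be the Jost function of $V$, that is, the value at $0$ of the solution equal to $e^{-wr}$ for $r\ge L$. It is entire and tends to $1$ at infinity in $\mathrm{Re}\,w\ge0$. Its zeros in $\mathrm{Re}\,w>0$ are simple and are the $\kappa_i$. If the normalized state is $Ce^{-\kappa r}$ for $r\ge L$, then~\cite{CS}
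\begin{equation}
d\rho(k^2)=\frac{2k^2\,dk}{\pi|\mathcal F(ik)|^2},\qquad
\rho(\{E\})=\frac{4\kappa^2}{C^2\mathcal F'(\kappa)^2},\qquad
T(R)=\frac{C^2e^{-2\kappa R}}{2\kappa}. \label{jost}
\end{equation}

We may cancel common factors in $Q$, since this only strengthens Eq.~(\ref{lower}). As $Q\ge0$ on $[0,\infty)$, the sets $\{t_j\}$ and $\{p_j\}$ can be taken closed under complex conjugation. Then $Q(k^2)=\prod_j|ik+t_j|^2/|ik+p_j|^2$.

Put $P=1-\tilde T(R)$ and $G(x)=\int_0^R\tilde\varphi(x,r)\tilde\psi(r)\,dr$. Apply Parseval's identity to $\tilde\psi$ cut off at $R$, whose squared norm is $P$. The level $E$ contributes
\begin{equation}
Q(E)\rho(\{E\})G(E)^2=P^2 . \label{atom}
\end{equation}
Dropping the rest of the negative spectrum, we get
\[
P-P^2\ge\frac1\pi\int_{-\infty}^\infty|\Theta(ik)|^2dk,\qquad
\Theta(w)=\frac{w\,e^{-wR}G(-w^2)}{\mathcal F(w)}\prod_j\frac{w+t_j}{w+p_j}\prod_i\frac{w-\kappa_i}{w+\kappa_i}.
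\]

The factor $we^{-wR}G(-w^2)$ is entire and bounded for $\mathrm{Re}\,w\ge0$, by the usual estimate of the regular solution. The last product cancels the zeros of $\mathcal F$ in $\mathrm{Re}\,w>0$. Poles on the imaginary axis are excluded because the integral is finite. So $\Theta$ is bounded and analytic in the right half-plane, with square integrable boundary values, and it belongs to the Hardy space. Cauchy's formula and the Schwarz inequality give $\int|\Theta(ik)|^2dk\ge4\pi\kappa|\Theta(\kappa)|^2$. Using Eqs.~(\ref{jost}) and (\ref{atom}), we find
\[
P-P^2\ge4\kappa|\Theta(\kappa)|^2=\frac12P^2\gamma^2T(R)\prod_j\Big|\frac{t_j+\kappa}{t_j-\kappa}\Big|\,\Big|\frac{p_j-\kappa}{p_j+\kappa}\Big| .
\]
The factors containing $t_j$ are at least $1$. Thus $(1-P)/P\ge\zeta$, where $\zeta\le1/2$ is $3/2$ times the right side of Eq.~(\ref{lower}). Hence $1-P\ge\zeta/(1+\zeta)\ge2\zeta/3$. \epf

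The case $D=0$ extends Eq.~(\ref{outward}). No change in the norming constants of the other levels can reduce the tail below $\gamma^2T(R)/3$, and $\gamma$ is close to $1$ when those levels are much deeper. For our own potential $D=2N$, and the product in Eq.~(\ref{lower}) is $B(\kappa)^2$. The dependence on $B$ in Eq.~(\ref{trap}) is therefore the true one.

To compare with all other chains, fix $R>L$ and a continuous attractive well supported in $[0,L]$. Increase its strength from the value at which it first binds. The single level has a momentum $\kappa$ that rises continuously from $0$, and $T(R)\to1$ as $\kappa\to0$. Choose $b$ so small that, for $\kappa\le b$, there is one level and $T(R)\ge3/4$.

Now take any chain of order at most $4N$ whose $p_j$ are fixed in advance. By the definition of $Z_{2N}$, the product in Eq.~(\ref{lower}) reaches at least $\sqrt{Z_{2N}}\ge\theta^N$ somewhere in $[a,b]$. Hence
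\begin{equation}
\sup_{a\le\kappa\le b}\tilde T(R)\ge\theta^N/4 . \label{minimax}
\end{equation}
If the chain is isospectral, the same bound holds for the relative energy error. Indeed, a normalized function in the box has squared overlap at most $1-\tilde T(R)$ with the only bound state, so its energy is at least $E[1-\tilde T(R)]$. Equations~(\ref{rate}) and (\ref{minimax}) thus determine the best possible worst-case tail and energy error up to absolute constants.

It remains to discuss the size of $\hat V$. Very deep and narrow wells cause numerical trouble, as Ref.~\cite{HCD} observed, and they can arise here when $S$ is large near threshold. Additional, large trial momenta control this.

\begin{theorem}
Let $n=1$, and let $V$ be smooth and of finite range, with $|V|\le v$. Suppose that $\Lambda\ge6Nv$, that all $s_j^2\le3\Lambda$, and that $|S|\le1$ on $\sigma(H)$. Then
\begin{equation}
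\int_0^\infty\hat V^2dr\le\int_0^\infty V^2dr+C_0\,(N\Lambda)^{3/2}, \label{size}
\end{equation}
where $C_0$ is an absolute constant.
\end{theorem}

\pf Write $z=-\nu^2$ and $\mu=-s^2$. Beyond the range of $V$ we have $\varphi=c_+e^{\nu r}+c_-e^{-\nu r}$, with $c_+\ne0$ at $z=-\Lambda$. There
\[
\mathcal W=c_+e^{\nu r}\Big[\frac1{\nu-s}-\frac{c_-}{c_+}\,\frac{e^{-2\nu r}}{\nu+s}\Big]\frac{e^{-sr}}{\mathcal F(s)} .
\]
The outer factors act on $\mathsf W$ through triangular matrices, and the bracket tends to a Cauchy kernel. So $\ln|\det\mathsf W|$ is linear in $r$ up to exponentially small terms, and $\hat V$ and its derivatives decay exponentially. A Jost function is determined by its bound-state zeros and its modulus on the imaginary axis~\cite{CS}. Theorem~1 therefore gives
\begin{equation}
\hat{\mathcal F}(w)=\mathcal F(w)\prod_j\Big(\frac{w+s_j}{w+\sqrt\Lambda}\Big)^2 . \label{newjost}
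\end{equation}

As in the trace identities of Ref.~\cite{BF}, we compare coefficients of $w^{-3}$ in the logarithms as $w\to+\infty$. By the Riccati equation, this coefficient in $\ln\mathcal F$ is $-[V'(0)+\int V^2]/8$. Let $M(z)=f'(z,0)$ and $\mathcal M=\sum_jD_jM$. Equation~(\ref{GL}) gives $K(r,r)=-\Omega(r,r)+O(r^3)$, while $\varphi f=r+Mr^2+O(r^3)$. Hence $\hat V'(0)=V'(0)-4\mathcal M$, and
\begin{equation}
\int_0^\infty(\hat V^2-V^2)\,dr=4\mathcal M+\frac{16}{3}\sum_j(\Lambda^{3/2}-s_j^3). \label{trace}
\end{equation}

Put $\omega^2=N\Lambda$. The last term is at most $16\omega^3/3$. To estimate $\mathcal M$, let $c=\sum_j\alpha_j=2\sum_j(\Lambda-s_j^2)$, so that $|c|\le4\omega^2$. The spectral representation of $M$ gives
\[
\mathcal M=c\,M(-\omega^2)+\int A_1\,d\rho,\qquad A_1(x)=S(x)^2-1-\frac{c}{x+\omega^2}.
\]
On the part of $\sigma(H)$ with $x\le\omega^2$ we have $|A_1|\le6$, since $|S|\le1$ and $x\ge-\omega^2/6$. For $x\ge\omega^2$ each factor of $S$ differs from $1$ by at most $2\Lambda/x$, and expanding the product gives $A_1=O(\omega^4/x^2)$. Thus $|A_1|\le C_1\omega^4/(x+\omega^2)^2$ on $\sigma(H)$, with $C_1$ absolute. Comparison with the constant potentials $\pm v$ gives
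\[
|M(-\omega^2)|\le\sqrt{\omega^2+v},\qquad
\int\frac{d\rho}{(x+\omega^2)^2}=\|f(-\omega^2,\cdot)\|^2\le\frac1{2\sqrt{\omega^2-v}} .
\]
So $\mathcal M=O(\omega^3)$, and Eq.~(\ref{size}) follows. \epf

The condition $|S|\le1$ costs only a logarithmic factor in the order. Start from $N_0$ momenta given by Eq.~(\ref{zol}), with $b^2<\Lambda$, and let $\Delta$ be the distance of their trial energies from $\sigma(H)$. Add at least $3N_0\ln(1+\Lambda/\Delta)$ further momenta with $2\Lambda\le s_j^2\le3\Lambda$. At spectral points $x\le\Lambda$, an old factor of $S$ has modulus at most $1+\Lambda/\Delta$ and a new one at most $2/3$. For $x\ge\Lambda$, two new factors compensate one old factor. Hence $|S|\le1$, while $|B|$ only decreases. In a fixed box we can take $\Lambda=O(N^2)$, so $\int\hat V^2=O(N^{9/2})$. Both the order and the norm of the potential are then bounded by powers of $\ln(1/a)$, $\ln(1/\epsilon)$ and $\ln(1/\Delta)$.

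The results have the following limits.
\begin{itemize}
\item Theorems~1 and 2 hold for any number of channels and allow long-range tails. Theorems~3 and 4 are proved for one channel of finite range.
\item Condition~(\ref{ext}) allows any finite number of levels, but not the infinite Efimov series at exact resonance.
\item The transformation preserves the spectrum but changes the phase shift, by the known factor in Eq.~(\ref{newjost}).
\item The tail of $V$ still enters through the solutions $f(\mu_j,\cdot)$, which are found at fixed energies without an eigenvalue search.
\item The bounds cover the error due to the box. They do not cover rounding, the inner wall or the truncation of the hyperspherical basis, and we offer no new numerical value for the helium trimer.
\end{itemize}

\section{Conclusions}

A near-zero energy state can be confined by an isospectral transformation before its energy or wave function is known. The ground-state family cannot do this, but the potentials of Eq.~(\ref{new}) can. They trap all levels in a chosen window together and need no adiabatic approximation. A calculation in a box of fixed size then encloses each energy within explicit bounds. With Zolotarev's trial momenta the errors decrease as $\theta^N$, which is the best rate for supersymmetric chains with preassigned factorization energies.

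\end{document}
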